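\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\BOX}{Box}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ntheorem}{Theorem}
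\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ncor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Twisted sectors and mirror symmetry]{Twisted sectors and mirror symmetry for quotients of Calabi-Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group of lattice automorphisms act on a Batyrev-Borisov mirror pair of Calabi-Yau complete intersections. We compute every twisted sector as a representation of its centralizer, and show that corresponding sectors are mirror up to an explicit sign character. It follows that the two quotients are mirror once one of them is given the discrete torsion of a spin cover. This settles Stapledon's conjecture on quotients of mirror hypersurfaces: in dimension at least $3$, it holds if and only if any two commuting elements fix a sublattice of even corank. We also prove a conjecture of Ebeling and Gusein-Zade on the E-functions of non-abelian Landau-Ginzburg orbifolds.
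\end{abstract}

\maketitle

\section{Introduction}

If a finite group $G$ acts on a Calabi-Yau manifold $X$ and preserves its volume form, then the stringy Hodge numbers of $X/G$ are determined by the \define{twisted sectors}, that is, by the representations of the centralizers $C_G(g)$ on the cohomology of the fixed loci $X^g$, with degrees shifted by the age of $g$. See the work of Batyrev and Dais \cite{BD}, Batyrev \cite{Ba} and Yasuda \cite{Ya}. In this article we determine the twisted sectors for Calabi-Yau complete intersections in toric varieties, and describe their behavior under mirror symmetry.

Let $X$ and $X^*$ be the $n$-dimensional complete intersections associated to dual nef partitions with $r$ parts, in lattices $M$ and $N$ of rank $d=n+r$. Batyrev and Borisov proved that their stringy Hodge diamonds are mirror \cite{BB}. Suppose that $G$ acts linearly on $M$, permuting the parts, and that $X$ and $X^*$ have invariant, non-degenerate equations (see Section~\ref{s:setup}). We write $\rho$ for the representation of $G$ on $L=M\oplus\Z^r$. For hypersurfaces, Stapledon conjectured that the sectors of $X$ and $X^*$ indexed by $g=1$ are mirror up to the character $\det(\rho)$ \cite[Conjecture~9.1]{S1}. He proved this in \cite{S2}, leaving open the case of complete intersections. He also conjectured in \cite{S2} that the orbifold Hodge diamonds of the two quotients are mirror whenever $G\subseteq SL(M)$. This second conjecture involves all the sectors.

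For commuting elements $g,h$ of $G$, let $E_{g,h}(X;u,v)$ be the contribution of $(g,h)$ to Batyrev's orbifold E-function (Definition~\ref{d:sector}). We give a closed formula for it in Theorem~\ref{t:formula}. No crepant resolution is assumed to exist. Let $\rho_g$ denote the representation of $C_G(g)$ on the fixed sublattice $L^g$. Our main result is the following.

\begin{ntheorem}[Theorems~\ref{t:mirror} and \ref{t:effective}]
For every $g\in G$ there are representations $H^{p,q}_g(X)$ of $C_G(g)$, almost all zero, such that
\[
E_{g,h}(X;u,v)=\det\rho(g)\sum_{p,q}(-1)^{p+q}\tr\big(h;H^{p,q}_g(X)\big)u^pv^q,
\]
and they satisfy
\[
H^{p,q}_g(X)\cong\det(\rho_g)\otimes H^{n-p,q}_g(X^*).
\]
\end{ntheorem}

If $X'\to X$ is an equivariant, crepant, toric resolution as in Section~\ref{s:setup}, then $H_g^{p,q}(X)$ is the age-shifted cohomology of $(X')^g$. The case $g=1$, $r=1$ is the mirror theorem of \cite{S2}, and the case $g=1$ extends it to complete intersections.

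Now assume that $\det(\rho)$ is trivial. For commuting $g$ and $h$, set
\[
\sigma(g,h)=(-1)^{\codim L_\R^{\langle g,h\rangle}}.
\]
This sign is the commutator of lifts of $g$ and $h$ to $\Spin(L_\R)$, so it is a \emph{discrete torsion} in the sense of \cite{VW}.

\begin{ncor}[Corollary~\ref{c:torsion}]
The orbifold $[X/G]$ and the orbifold $[X^*/G]$ with discrete torsion $\sigma$ have mirror stringy Hodge diamonds, with non-negative entries.
\end{ncor}

For hypersurfaces we determine exactly when the discrete torsion may be omitted. This decides every case of Stapledon's second conjecture.

\begin{ntheorem}[Theorem~\ref{t:iff}]
Let $r=1$ and $G\subseteq SL(M)$. Then
\[
E_{\st}(X/G;u,v)=(-u)^{d-1}E_{\st}(X^*/G;u^{-1},v)
\]
if and only if either $d\le3$, or $M^{\langle g,h\rangle}$ has even corank in $M$ for all commuting $g,h\in G$.
\end{ntheorem}

For example, let $G\subseteq A_5$ permute the co-ordinates of the Fermat quintic threefold $X$. The conjecture holds unless $G$ contains a Klein four-group $V_4$. In the remaining cases, the stringy Hodge numbers $(h^{1,1},h^{2,1})$ are as follows (Example~\ref{e:quintic}).
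\[
\begin{array}{c|ccc}
G&V_4&A_4&A_5\\ \hline
X/G&(7,35)&(7,27)&(5,13)\\
X^*/G&(41,1)&(29,5)&(15,3)\\
X^*/G\text{ with discrete torsion }\sigma&(35,7)&(27,7)&(13,5)
\end{array}
\]

The relevance of parity was discovered by Ebeling and Gusein-Zade \cite{EG1}, in the setting of an invertible polynomial $f$ in $n$ variables with a group of symmetries $A\rtimes G$, where $A$ is diagonal and $G$ permutes the variables. Their \emph{parity condition} asks that every subgroup of $G$ fix a subspace of even codimension. They observed from Yu's tables \cite{Yu} that dual quotients of quintics fail to be mirror when it is violated, so we do not claim the failure for the quintic as new. Under the parity condition, they conjectured that the E-functions of $(f,A\rtimes G)$ and of its dual $(f^*,A^*\rtimes G)$ are mirror, even over each conjugacy class of $G$ separately \cite[Conjecture~3]{EG2}. Special cases are proved and surveyed in \cite{EG2}. Our method gives the following result, with no parity assumption.

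\begin{ntheorem}[Theorem~\ref{t:LG}]
For all commuting $g,h\in G$,
\[
E_{g,h}(f,A;u,v)=(-1)^n\sigma(g,h)\,E_{g,h}(f^*,A^*;u^{-1},v).
\]
In particular, the conjecture of Ebeling and Gusein-Zade holds.
\end{ntheorem}

The difficulty for $g\ne1$ is that the fixed loci in the torus orbits are disconnected, and $h$ acts on their components by lattice automorphisms composed with translations. The resulting roots of unity couple the lattice points of $L$ with those of its dual. We collect them into one trace, and show that it is symmetric in the two lattices by computing it in two bases (Proposition~\ref{p:omega}). Its value at the origin reflects the duality between component groups of fixed loci in dual tori used by Thaddeus \cite{Th}. A twist analogous to $\sigma$ occurs in Gomi and Thiang's T-duality for compact tori \cite{GT}. The remaining steps follow the strategy of Danilov and Khovanski{\u\i} \cite{DK}, Batyrev and Borisov \cite{BB}, Borisov and Mavlyutov \cite{BM}, and Stapledon \cite{S1,S2}.

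The paper is organized as follows. Section~\ref{s:setup} defines the twisted sectors, and Section~\ref{s:cones} recalls some combinatorics of cones. In Section~\ref{s:HD} we compute equivariant Hodge-Deligne polynomials of hypersurfaces for actions involving translations. Section~\ref{s:tori} treats fixed loci in dual tori, and Section~\ref{s:mirror} proves the main result. Sections~\ref{s:quotients} and \ref{s:LG} contain the applications.

\medskip
\noindent{\it Notation and conventions.}
Varieties and representations are complex. Throughout,
\[
w=uv,\qquad x=v/u,\qquad \e(z)=e^{2\pi\sqrt{-1}z},
\]
so that $u\mapsto u^{-1}$ exchanges $w$ and $x$. An automorphism $h$ acts on functions and on cohomology by $(h^{-1})^*$. The \emph{age} of a linear map with eigenvalues $\e(\alpha_j)$, $0\le\alpha_j<1$, is $\sum\alpha_j$. We write $\Int$ for relative interior.

\section{The setup}\label{s:setup}

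In this section, we state our hypotheses and define the invariants $E_{g,h}$.

Let $S$ be a torsor under a torus with character lattice $\Lambda$. Then $\cO(S)$ is the direct sum of one-dimensional weight spaces $\cO(S)_\mu$, $\mu\in\Lambda$. Fix a linear map $\deg:\Lambda\to\Z$, and let $f$ be a sum of weight vectors of degree $1$. The \define{Newton cone} of $f$ is the cone generated by the weights occurring in $f$. For a face $F$ of this cone, $f_F$ is the part of $f$ with weights in $F$. We call $f$ \define{non-degenerate} if $f_F$ has no critical point on $S$ for every face $F\neq0$.

Let $M$ and $N$ be dual lattices of rank $d$, and let $T=\Spec\C[M]$. Let $P_1,\dots,P_r\subseteq M_\R$ be a \define{nef partition}, that is, lattice polytopes of positive dimension containing the origin whose Minkowski sum $P$ is reflexive. Set $\psi_i(\nu)=-\min_{m\in P_i}\langle m,\nu\rangle$ and $\psi=\sum\psi_i$. The polytopes $Q_i=\{\nu\in N_\R\mid\psi_j(\nu)\le\delta_{ij}\text{ for all }j\}$ form the dual nef partition. In $L=M\oplus\Z^r$ and $L^*=N\oplus\Z^r$, the cones $K$ and $K^*$ generated by the $P_i\times e_i$ and the $Q_i\times e_i$ respectively are dual \cite{BB0}. Thus
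\[
K^*=\{(\nu,\lambda)\mid\lambda_i\ge\psi_i(\nu)\text{ for all }i\}.
\]
On both lattices, $\deg$ is the sum of the last $r$ co-ordinates. Our \define{setup} is the following.

\emph{A finite group $G$ acts linearly on $M$ and permutes $\{1,\dots,r\}$. We are given Laurent polynomials $f_i$ with Newton polytopes $P_i$, such that $g\cdot f_i=f_{g(i)}$ and $f=\sum y_if_i\in\C[L]$ is non-degenerate. We are also given Laurent polynomials $f_i^*$ with the same properties for the $Q_i$.}

For $r=1$ this is the setting of \cite[Conjecture~9.1]{S1}. The $f_i$ are sections of line bundles on the toric variety of the normal fan of $P$, and $X$ is their common zero locus. It is a possibly disconnected Calabi-Yau variety of dimension $n=d-r$. We define $X^*$ in the same way.

For $\nu\in N_\R$, let $f_{i,\nu}$ be the sum of the terms of $f_i$ on which $\nu$ is minimal, and let $Z_\nu\subseteq T$ be the common zero locus of the $f_{i,\nu}$. The differentials $df_{i,\nu}$ are independent along $Z_\nu$, since a linear relation would give a critical point of some $f_F$.

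Call an invariant fan \define{strict} if any group element preserving a cone fixes it pointwise. An invariant barycentric subdivision is strict, and so are all its invariant refinements. Hence, by equivariant resolution \cite{AW}, the normal fan of $P$ has a smooth, projective, strict refinement $\Sigma$. The inverse image $X'$ of $X$ in the toric variety of $\Sigma$ is smooth and meets every orbit $O_\tau$ transversally. If $b_j$ is the primitive generator of a ray of $\Sigma$, then, by adjunction, the corresponding divisor $D_j\subseteq X'$ has log discrepancy $a_j=\psi(b_j)$.

If $h$ is an automorphism of finite order of a variety $Z$, set
\[
E_h(Z)=\sum_{k,p,q}(-1)^k\tr\big(h;H^{p,q}(H^k_cZ)\big)u^pv^q.
\]
This is the character of the equivariant Hodge-Deligne polynomial \cite[Section~5]{S1}. It is multiplicative in products. If $h$ permutes the pieces of a stratification, then $E_h(Z)$ is the sum of the values on the invariant pieces.

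\begin{definition}\label{d:sector}
Let $g,h\in G$ commute, and let $H=\langle g,h\rangle$. Then
\[
E_{g,h}(X;u,v)=\sum_{\tau}\sum_W w^{\wt(g,W)}E_h(W)\prod_{b_j\in\tau}\frac{w-1}{w^{a_j}-1}.
\]
Here $\tau$ runs over the $H$-invariant cones of $\Sigma$, and $W$ runs over the $h$-invariant connected components of $(X'\cap O_\tau)^g$. If $g$ acts along $W$ on the normal bundle of $D_j$ by $\e(\alpha_j)$, $0\le\alpha_j<1$, then $\wt(g,W)$ is $\sum a_j\alpha_j$ plus the age of $g$ on the tangent space of $X'\cap O_\tau$.
\end{definition}

Proposition~\ref{p:cayley} will show that this is independent of $\Sigma$. Since the dimension of a space of invariants is an average of traces,
\[
E_{\orb}(X,G)=\frac1{|G|}\sum_{gh=hg}E_{g,h}(X)
\]
is Batyrev's orbifold E-function of $X'$ with its discrepancy divisor \cite[Definition~6.3]{Ba}. If $G$ acts on $X$ freely in codimension one, then $E_{\orb}(X,G)$ equals the stringy E-function $E_{\st}(X/G)$ \cite[Theorem~7.5]{Ba}.

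\section{Invariant faces of cones}\label{s:cones}

In this section, we recall in matrix form the equivariant $g$-polynomials of \cite[Section~2]{S2}.

Let $h$ be a lattice automorphism of finite order preserving a pointed rational cone $C$. The map $F\mapsto F^h$ identifies the $h$-invariant faces of $C$ with the faces of $C^h$, and $\Int(F^h)=(\Int F)^h$. \emph{All sums and matrices below are indexed by $h$-invariant faces.} Let $V_F$ be the span of $F$, and set
\[
\delta_F(t)=\det(t-h;V_F),\qquad \epsilon_F=(-1)^{\dim F^h}=(-1)^{\dim F}\det(h;V_F).
\]
Then $t^{\dim F}\delta_F(t^{-1})=\det(1-th;V_F)=\epsilon_F\delta_F(t)$.

For a matrix $a=(a_{F,F'}(t))_{F\subseteq F'}$, put $\bar a_{F,F'}(t)=t^{\dim F'-\dim F}a_{F,F'}(t^{-1})$. Let $\kappa_{F,F'}=\delta_{F'}/\delta_F$. Then $\bar\kappa_{F,F'}=\epsilon_F\epsilon_{F'}\kappa_{F,F'}$, and Euler's relation for $C^h$ gives $\bar\kappa\kappa=1$. By the existence theorem for Kazhdan-Lusztig-Stanley polynomials \cite[Theorem~2.2]{Pr}, there is a unique matrix $\gamma$ of polynomials with
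\[
\bar\gamma=\kappa\gamma,\qquad\gamma_{F,F}=1,\qquad\deg\gamma_{F,F'}<\tfrac12(\dim F'-\dim F)\ \text{ for }F\subsetneq F'.
\]
If $C$ has full dimension, let $F^*$ be the face of $C^*$ dual to $F$, and let $\gamma^*$ be the matrix associated to $C^*$.

\begin{lemma}\label{l:inverse}
We have $(\gamma^{-1})_{F,F'}=\epsilon_F\epsilon_{F'}\gamma^*_{F'^*,F^*}$.
\end{lemma}
\begin{proof}
Let $\eta$ be the right hand side. Since $\delta_F\delta_{F^*}=\delta_C$, the equation defining $\gamma^*$ reads $\bar\eta=\eta\bar\kappa$. Hence $\overline{\eta\gamma}=\eta\gamma$, and the degree bounds force $\eta\gamma=1$.
\end{proof}

Let $\deg$ be an invariant integral linear function which is positive on $C\smallsetminus0$. For a lattice point $\mu\in F^h$, define
\[
\Gamma_F(\mu;t)=t^{\deg\mu}\sum_{F':\ \mu\in F'\subseteq F}\delta_{F'}(t)\gamma_{F',F}(t).
\]
We also need Stanley's reciprocity theorem for cones \cite{Sy}, in the following specialization. If $c$ is a linear combination of characters of the lattice of $h$-fixed points, then, as rational functions,
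\begin{equation}\label{e:reciprocity}
\sum_{\mu\in\Int F^h}c(\mu)t^{-\deg\mu}=\epsilon_F\sum_{\mu\in F^h}c(-\mu)t^{\deg\mu}.
\end{equation}

\section{Equivariant Hodge-Deligne polynomials of hypersurfaces in torsors}\label{s:HD}

In this section, we extend the algorithm of \cite[Section~6]{S1}, and its solution in \cite{S2}, to automorphisms which need not have a fixed point.

Let $S$ be a torsor under a torus $A$ with character lattice $\Lambda$, and let $h$ be an automorphism of $S$ of finite order. Then $h$ induces automorphisms of $A$ and of $V=\Lambda_\R$. Translations act trivially on cohomology, so $E_h(S)=\det(w-h;V)$.

\begin{lemma}\label{l:fibration}
Let $A'\subseteq A$ be an $h$-invariant subtorus. If a subvariety $Z\subseteq S$ is invariant under $h$ and $A'$, then $E_h(Z)=E_h(A')E_h(Z/A')$.
\end{lemma}
\begin{proof}
Choose an invariant subtorus $A''$ with $A'A''=A$ and $A'\cap A''$ finite. Then $Z/(A'\cap A'')\cong Z/A'\times S/A''$. The finite group acts trivially on $H^*_cZ$, because $A'$ is connected.
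\end{proof}

For an $h$-invariant function $f$ on any variety $S$, we write
\[
\cE_h(S,f)=E_h(f^{-1}(0))-E_h(f^{-1}(1)).
\]

\begin{theorem}\label{t:HD}
Suppose that $\deg:\Lambda\to\Z$ and $f\in\cO(S)$ are $h$-invariant, and that $f$ is non-degenerate with Newton cone $C$. For each invariant face $F$, the series
\[
\ell_F=u^{\dim F}\sum_{\mu\in F^h}\tr(h;\cO(S)_\mu)\,\Gamma_F(\mu;x)
\]
is a polynomial in $u$ and $v$, and
\begin{equation}\label{e:HD}
\cE_h(S,f)=\frac{\det(w-h;V)}{\delta_C(w)}\sum_{F\subseteq C}\ell_F\cdot(\gamma^{-1})_{F,C}(w).
\end{equation}
If $C$ spans $V$, then there is a finite-dimensional graded vector space $\cS(S,f)$, independent of $h$ and functorial for isomorphisms of pairs $(S,f)$, such that
\begin{equation}\label{e:pure}
\ell_C=(-u)^{\dim C}\sum_j\tr(h;\cS(S,f)_j)\,x^j.
\end{equation}
\end{theorem}

\begin{proof}
Let $S_F$ be the quotient of $S$ with character lattice $\Lambda\cap V_F$, and let $e_F=\cE_h(S_F,f_F)$. Then $e_0=1$. Suppose that $k=\dim F>0$. The degree defines a free action of $\C^*$ on $S_F$. Let $T_F=S_F/\C^*$, let $Z_F\subseteq T_F$ be the non-degenerate hypersurface defined by $f_F$, and let $U_F\cong f_F^{-1}(1)$ be its complement. Lemma~\ref{l:fibration} gives
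\begin{equation}\label{e:eF}
e_F=wE_h(Z_F)-E_h(T_F)=\delta_F(w)-wE_h(U_F).
\end{equation}

\emph{Step 1.} Since $Z_F$ is smooth and affine, $H^j_cZ_F=0$ for $j<k-2$. The Gysin map $H^j_cZ_F\to H^{j+2}_cT_F$ is bijective for $j>k-2$ and surjective for $j=k-2$ \cite[Proposition~3.9]{DK}. Let $H_{\prim}$ be its kernel for $j=k-2$. Then
\[
e_F=\epsilon_F+(-1)^kw\sum_{p+q\le k-2}\tr(h;H_{\prim}^{p,q})u^pv^q.
\]
Hence $e_F$ has total degree at most $k$. Its part of degree $k$ is $(-u)^k\sum_j\tr(h;\cS_j)x^j$, where $\cS_j=\cS(S_F,f_F)_j:=H_{\prim}^{k-1-j,j-1}$. When $k=0$, we let $\cS$ be $\C$ in degree $0$.

\emph{Step 2.} Let $\P$ be the compactification of $T_F$ given by a smooth, projective, strict refinement of the normal fan of the Newton polytope of $Z_F$. The action of $h$ extends to $\P$, and the closure $\bar Z$ of $Z_F$ is transversal to all orbits $O_\tau$. The $h$-invariant cones $\tau$ form a subfan, and inclusion-exclusion over this subfan gives $E_h(Z_F)=\sum_\tau(-1)^{\dim\tau}E_h(\bar Z\cap\bar O_\tau)$. Let $\vee$ be the operation which inverts $u$ and $v$ and conjugates coefficients. By Poincar\'e duality,
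\[
w^{k-2}E_h(Z_F)^\vee=\sum_\tau(-w)^{\dim\tau}E_h(\bar Z\cap\bar O_\tau)=\sum_\tau(1-w)^{\dim\tau}E_h(\bar Z\cap O_\tau).
\]
Suppose that $\Int\tau$ lies in the relative interior of the normal cone of the face $0\ne F'\subseteq F$. Since $h$ fixes $\tau$ pointwise, Lemma~\ref{l:fibration} gives
\[
(w-1)^{\dim\tau}E_h(\bar Z\cap O_\tau)=\kappa_{F',F}(w)E_h(Z_{F'}).
\]
These cones $\tau$ subdivide the $h$-fixed part of that relative interior, so their signs $(-1)^{\dim\tau}$ add up to $\epsilon_{F'}\epsilon_F$. Therefore
\[
w^{k-2}E_h(Z_F)^\vee=\sum_{0\ne F'\subseteq F}E_h(Z_{F'})\bar\kappa_{F',F}(w).
\]
The same argument gives $w^{k-1}E_h(T_F)^\vee=\sum_{F'\ne0}E_h(T_{F'})\bar\kappa_{F',F}(w)$. Since $(1-w)w^{k-1}E_h(T_F)^\vee=\bar\kappa_{0,F}(w)$, it follows from \eqref{e:eF} that
\begin{equation}\label{e:duality}
w^ke_F^\vee=\sum_{F'\subseteq F}e_{F'}\bar\kappa_{F',F}(w).
\end{equation}

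\emph{Step 3.} Let $D$ be the toric boundary of $\P$, and set $\Omega=\Omega^1_\P(\log(D+\bar Z))$ and $\cL=\cO_\P(\bar Z)$. Write $\chi_h$ for the alternating sum of the traces of $h$ on coherent cohomology. Poincar\'e duality, Hodge symmetry and the degeneration of the logarithmic Hodge spectral sequence give
\[
E_h(U_F;1,t)=\sum_q(-1)^{k-1-q}\chi_h\big({\textstyle\bigwedge^{k-1-q}}\Omega\big)t^q.
\]
The bundle $\Omega^1_\P(\log D)$ is trivial, with fiber the complexified kernel of $\deg$ on $V_F$. So the residue sequence along $\bar Z$ gives $[\Omega]=[V_F\otimes\cO_\P]-[\cL^{-1}]$ in equivariant K-theory. Hence $\det\Omega=\det V_F\otimes\cL$, and
\[
\sum_q(-t)^q\big[{\textstyle\bigwedge^q}\Omega^*\big]=\sum_q(-t)^q\big[{\textstyle\bigwedge^q}V_F^*\big]\cdot\sum_{m\ge0}t^m[\cL^m].
\]
Using $\bigwedge^{k-1-q}\Omega=\det\Omega\otimes\bigwedge^q\Omega^*$, we obtain
\[
E_h(U_F;1,t)=-\delta_F(t)\sum_{m\ge0}t^m\chi_h(\cL^{m+1}).
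\]
The bundle $\cL^m$ on the toric variety $\P$ is globally generated, so it has no higher cohomology. Its sections are the sum of the spaces $f_F^{-m}\cO(S)_\mu$ with $\mu\in F$ and $\deg\mu=m$. By \eqref{e:eF},
\begin{equation}\label{e:chiy}
e_F(1,t)=\delta_F(t)\sum_{\mu\in F^h}\tr(h;\cO(S)_\mu)t^{\deg\mu}.
\end{equation}

\emph{Step 4.} Set $\ell'_F=\sum_{F'\subseteq F}e_{F'}\gamma_{F',F}(w)$. By Step 1, $\ell'_F$ has degree at most $k$, and has the same part of degree $k$ as $e_F$. By \eqref{e:duality} and the relation $\bar\kappa\bar\gamma=\gamma$, we have $w^k(\ell'_F)^\vee=\ell'_F$. This symmetry exchanges degrees $j$ and $2k-j$, so $\ell'_F$ is homogeneous of degree $k$. Hence $\ell'_F=u^k\ell'_F(1,x)$, which equals $\ell_F$ by \eqref{e:chiy}. This proves \eqref{e:pure}. Inverting $\gamma$ and applying Lemma~\ref{l:fibration} to $S\to S_C$ gives \eqref{e:HD}.
\end{proof}

\section{Fixed loci in dual tori}\label{s:tori}

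In this section, $L$ is any lattice with commuting automorphisms $g$ and $h$ of finite order, and $H=\langle g,h\rangle$. We write $\pi$ for the operator of averaging over $\langle g\rangle$, and $L_g=L/(g-1)L$.

Let $\T=\Spec\C[L]$, and define $\exp:L^*_\C\to\T$ by $\chi^m(\exp z)=\e(\langle m,z\rangle)$. For $\nu\in(L^*_\Q)^g$, the automorphism $g_\nu(p)=\exp(\nu)\cdot gp$ of $\T$ has finite order. Let $\T_\nu$ be its fixed locus. This is either empty or a torsor under $\T^g=\Spec\C[L_g]$. The identity component of $\T^g$ has character lattice $\pi L$, so $\cO(\T_\nu)$ is graded by $\pi L$. For $\mu\in L_\Q^H$ and $\nu\in(L^*_\Q)^H$, define
\[
\omega(\mu,\nu)=\tr\big(h;\cO(\T_\nu)_\mu\big).
\]
Define $\omega^*(\nu,\mu)$ in the same way, with the roles of $L$ and $L^*$ exchanged.

\begin{proposition}\label{p:omega}
We have $\omega(\mu,\nu)=\omega^*(\nu,\mu)=\omega(-\mu,-\nu)$, and this number is zero unless $\mu\in\pi L$ and $\nu\in\pi L^*$. For fixed $\mu$, it is a finite sum of characters of $\nu\in(\pi L^*)^h$.
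\end{proposition}

\begin{proof}
The point $\exp z$ lies in $\T_\nu$ if and only if $b=\nu+(g-1)z$ lies in $L^*$. In that case $\pi b=\nu$, and the class of $b$ in $L^*_g$ depends only on the point. So the components of $\T_\nu$ are indexed by the classes $[b]\in L^*_g$ with $\pi b=\nu$. They are
\[
S_b=A_b/(L^*)^g,\qquad\text{where }A_b=\{z\in L^*_\C\mid(g-1)z=b-\nu\}.
\]
This proves the vanishing statement. Assume now that $\mu\in\pi L$ and $\nu\in\pi L^*$.

The component $S_b$ is $h$-invariant exactly when $(h-1)b=(g-1)b'$ for some $b'\in L^*$. Then $h$ lifts to the map $z\mapsto hz-b'$ of $A_b$. The line $\cO(S_b)_\mu$ is spanned by the function $\e(\langle\mu,z\rangle)$, on which $(h^{-1})^*$ acts by $\e(\langle\mu,b'\rangle)$. Hence
\begin{equation}\label{e:first}
\omega(\mu,\nu)=\sum_{[b]\in(L^*_g)^h,\ \pi b=\nu}\e(\langle\mu,b'\rangle).
\end{equation}

A second basis of $\cO(\T_\nu)_\mu$ consists of monomials $\chi^m$, one for each class $[m]\in L_g$ with $\pi m=\mu$. On $\T_\nu$ we have $g^{-1}p=\exp(\nu)p$, and therefore
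\begin{equation}\label{e:relation}
\chi^{(g-1)m'}=\e(\langle m',\nu\rangle)\quad\text{for all }m'\in L.
\end{equation}
Thus $h$ permutes the lines $\C\chi^m$. It preserves such a line exactly when $(h-1)m=(g-1)m'$ for some $m'\in L$, and then acts on it by $\e(\langle m',\nu\rangle)$. Hence
\begin{equation}\label{e:second}
\omega(\mu,\nu)=\sum_{[m]\in(L_g)^h,\ \pi m=\mu}\e(\langle m',\nu\rangle).
\end{equation}
Formula \eqref{e:second} for $\omega$ is formula \eqref{e:first} for $\omega^*$. The other assertions can be read off from \eqref{e:second}.
\end{proof}

\begin{lemma}\label{l:restriction}
Let $\deg:L\to\Z$ and $f\in\C[L]$ be $g$-invariant, with $f$ non-degenerate with Newton cone $F$. Let $\nu\in(L^*_\Q)^g$ be orthogonal to $F$. Then the restriction of $f$ to any component $S$ of $\T_\nu$ is non-degenerate, with Newton cone $F^g$.
\end{lemma}
\begin{proof}
The faces of $F^g=\pi F$ are the cones $(F')^g$, for $g$-invariant faces $F'$ of $F$. A point $m\in F$ lies in $F'$ if and only if $\pi m$ does. So the part of $f|_S$ with weights in $(F')^g$ is $f_{F'}|_S$. The function $f_{F'}$ is $g_\nu$-invariant, so at a point of $S$ its differential vanishes on the invariant complement of the tangent space of $S$. Hence $f_{F'}|_S$ has no critical points if $F'\ne0$. In particular it is non-zero, so each ray of $F^g$ contains a weight of $f|_S$.
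\end{proof}

\section{Mirror symmetry for twisted sectors}\label{s:mirror}

In this section, we prove the main result. We return to the setup of Section~\ref{s:setup}, and fix commuting elements $g,h\in G$. Section~\ref{s:tori} applies to both $L$ and $M$, giving fixed loci $\T_\xi\subseteq\T=T\times(\C^*)^r$ and $T_\nu\subseteq T$. The cones $C=K^g$ and $C^*=(K^*)^g$ are dual. Set
\[
s=\tfrac12\codim L_\R^g-r,\qquad\text{so that}\qquad 2s+\dim C=n.
\]
We begin with a twisted form of the Cayley trick.

\begin{proposition}\label{p:cayley}
As series in $w^{-1}$,
\[
E_{g,h}(X)=w^s\sum_{\xi\in(C^*)^h\cap\pi L^*}w^{-\deg\xi}\,\cE_h(\T_\xi,f_{K\cap\xi^\perp}).
\]
\end{proposition}

\begin{proof}
Let $c$ run over the cycles of $g$ on $\{1,\dots,r\}$, and let $r_g$ be their number. Write $\psi_c=\sum_{i\in c}\psi_i$. We show that both sides equal
\begin{equation}\label{e:middle}
w^{s+r_g}\sum_{\nu\in(\pi N)^h}w^{-\sum_c\lceil\psi_c(\nu)\rceil}E_h(Z_\nu\cap T_\nu).
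\end{equation}
We will use the relation
\begin{equation}\label{e:monomial}
f_{g(i),\nu}(g_\nu p)=\e(-\psi_i(\nu))f_{i,\nu}(p).
\end{equation}

Let $\tau\in\Sigma$ be $H$-invariant. Then $O_\tau$ is the quotient of $T$ by a subtorus $T(\tau)$, which $H$ fixes pointwise. For $\nu\in\Int\tau$, the inverse image of $X'\cap O_\tau$ in $T$ is $Z_\nu$. A point $p\in T$ lies over $O_\tau^g$ if and only if $gp=\exp(\sum_{b_j\in\tau}\alpha_jb_j)p$ for some (unique) $\alpha_j\in[0,1)$. In that case $g$ acts on the normal bundle of the $j$th toric divisor by $\e(\alpha_j)$, as one sees on the closure of $T(\tau)p$. The condition on $p$ says that $p\in T_\nu$, where $\nu=\sum(i_j-\alpha_j)b_j$ for any integers $i_j\ge1$. Every point of $\Int\tau$ has a unique expression of this form, and
\[
\prod_j\frac{w^{a_j\alpha_j}}{w^{a_j}-1}=\sum_{i_j\ge1}w^{-\psi(\nu)}.
\]
The age of $g$ on $X'\cap O_\tau$ equals the age of $g_\nu$ on $Z_\nu$, which we now compute. The age of $g_\nu$ on $T$ is $\frac12\codim N_\R^g$. By \eqref{e:monomial}, its eigenvalues on the normal space of $Z_\nu$ are the $|c|$th roots of $\e(-\psi_c(\nu))$, for all $c$. Hence its age on $Z_\nu$ is
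\[
\tfrac12\codim N_\R^g-\sum_c\Big(\lceil\psi_c(\nu)\rceil-\psi_c(\nu)+\frac{|c|-1}2\Big)=s+r_g+\psi(\nu)-\sum_c\lceil\psi_c(\nu)\rceil.
\]
By Lemma~\ref{l:fibration}, passing from $O_\tau$ to $T$ absorbs the factor $(w-1)^{\dim\tau}$ in Definition~\ref{d:sector}. So $E_{g,h}(X)$ equals \eqref{e:middle}.

For the right hand side, fix $\nu$ and write $\xi=(\nu,\lambda)$. Then $\lambda$ is determined by the numbers $\lambda_c=\sum_{i\in c}\lambda_i$. These are arbitrary integers, constant on $h$-orbits of cycles, with $\lambda_c\ge\lceil\psi_c(\nu)\rceil$. Let $\xi_0$ be the choice for which equality holds for all $c$. The closure of $\T_{\xi_0}$ in $T\times\C^r$ is $B\cong T_\nu\times\C^{r_g}$, with one co-ordinate $y_c=y_{i_c}$ for each cycle, where $i_c\in c$. If $\psi_c(\nu)\notin\Z$, then \eqref{e:monomial} shows that $f_{i,\nu}$ vanishes on $T_\nu$ for $i\in c$. If $\psi_c(\nu)\in\Z$, then the functions $y_if_{i,\nu}$, $i\in c$, are permuted by $g_{\xi_0}$ and so agree on $B$. Thus, on $B$,
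\[
\phi:=\sum_iy_if_{i,\nu}=\sum_c|c|\,y_cf_{i_c,\nu}.
\]

Given $\xi$, let $J=\{c\mid\lambda_c>\lceil\psi_c(\nu)\rceil\}$, and let $B_J\subseteq B$ be the stratum on which $y_c=0$ exactly for $c\in J$. The function $f_{K\cap\xi^\perp}$ is the sum of the $y_if_{i,\nu}$ with $\lambda_i=\psi_i(\nu)$. So $\T_\xi$ is the product of $B_J$ and a torsor under $(\C^*)^J$, and $f_{K\cap\xi^\perp}$ is the pullback of $\phi$. If the $h$-orbits in $J$ have sizes $l_1,l_2,\dots$, then the torsor contributes the factor $\prod(w^{l_i}-1)$. On the other hand, the sum of $w^{-\deg\xi}$ over all $\xi$ with the given $J$ is $w^{-\deg\xi_0}\prod(w^{l_i}-1)^{-1}$. Summing over $J$, we find that the terms lying over $\nu$ add up to $w^{-\deg\xi_0}\cE_h(B,\phi)$.

Finally, $\phi$ is linear on the fibers of $B\to T_\nu$. Over $T_\nu\smallsetminus Z_\nu$, the loci $\phi=0$ and $\phi=1$ are affine space bundles of the same rank, and their contributions cancel. Over $Z_\nu\cap T_\nu$ we have $\phi=0$. Hence $\cE_h(B,\phi)=w^{r_g}E_h(Z_\nu\cap T_\nu)$, and we obtain \eqref{e:middle}.
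\end{proof}

For an $h$-invariant face $F$ of $C$, define
\[
\Theta_F(x,w)=\sum_{\mu\in F^h\cap\pi L}\ \sum_{\nu\in(F^*)^h\cap\pi L^*}\omega(\mu,-\nu)\,\Gamma_F(\mu;x)\,\Gamma_{F^*}(\nu;w).
\]
When $g=h=1$, the following formula is due to Borisov and Mavlyutov \cite{BM}.

\begin{theorem}\label{t:formula}
Each $\Theta_F$ is a rational function, and
\[
E_{g,h}(X;u,v)=(uv)^s\sum_{F\subseteq C}\epsilon_{F^*}\,u^{\dim F}\,\Theta_F(v/u,uv).
\]
\end{theorem}

\begin{proof}
For $\xi\in(\pi L^*)^h$ orthogonal to $F$, let
\[
\ell_F(\xi)=u^{\dim F}\sum_{\mu\in F^h}\omega(\mu,\xi)\Gamma_F(\mu;x).
\]
By Lemma~\ref{l:restriction}, we may apply Theorem~\ref{t:HD} to each $h$-invariant component of $\T_\xi$. We find that $\ell_F(\xi)$ is a homogeneous polynomial of degree $\dim F$. Using Lemma~\ref{l:inverse}, we also find that, for $\xi\in\Int F'^*$,
\[
\cE_h(\T_\xi,f_{K\cap\xi^\perp})=\delta_{F'^*}(w)\sum_{F\subseteq F'}\epsilon_F\epsilon_{F'}\gamma^*_{F'^*,F^*}(w)\,\ell_F(\xi).
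\]
By Proposition~\ref{p:omega}, the coefficients of $\ell_F(\xi)$ are linear combinations of characters of $\xi$. So \eqref{e:reciprocity} gives
\[
\sum_{\xi\in\Int(F'^*)^h}w^{-\deg\xi}\ell_F(\xi)=\epsilon_{F'^*}\sum_{\nu\in(F'^*)^h}w^{\deg\nu}\ell_F(-\nu).
\]
Substitute these two equations into Proposition~\ref{p:cayley}, and use $\epsilon_F\epsilon_{F'}\epsilon_{F'^*}=\epsilon_{F^*}$. For fixed $F$ and $\nu$, the sum over $F'$ produces $\Gamma_{F^*}(\nu;w)$, as required.
\end{proof}

\begin{theorem}\label{t:mirror}
With $\sigma(g,h)=(-1)^{\codim L_\R^H}$, we have
\[
E_{g,h}(X;u,v)=\sigma(g,h)\,(-u)^n\,E_{g,h}(X^*;u^{-1},v).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:omega}, $\omega^*(\nu,-\mu)=\omega(\mu,-\nu)$. So the function $\Theta^*_{F^*}$ associated to $X^*$ satisfies $\Theta^*_{F^*}(w,x)=\Theta_F(x,w)$. Theorem~\ref{t:formula} now gives
\[
E_{g,h}(X^*;u^{-1},v)=x^s\sum_F\epsilon_Fu^{-\dim F^*}\Theta_F(x,w)=\epsilon_Cu^{-2s-\dim C}E_{g,h}(X;u,v).
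\]
Here $2s+\dim C=n$. Since $L$ has rank $n+2r$, we have $\epsilon_C=(-1)^n\sigma(g,h)$.
\end{proof}

It remains to show that the sectors are polynomials whose coefficients are, up to the expected sign, characters of effective representations. Positivity is not a formal matter for singular varieties, since stringy Hodge numbers can be negative \cite{SU}.

\begin{theorem}\label{t:effective}
There are representations $H_g^{p,q}(X)$ of $C_G(g)$, indexed by non-negative $p,q\in s+\Z$ and almost all zero, such that for all $h\in C_G(g)$,
\[
E_{g,h}(X)=\det\rho(g)\sum_{p,q}(-1)^{p+q}\tr\big(h;H^{p,q}_g(X)\big)u^pv^q.
\]
Moreover, $H^{p,q}_g(X)\cong\det(\rho_g)\otimes H_g^{n-p,q}(X^*)$.
\end{theorem}

\begin{proof}
Let $F$ be any face of $C$, with stabilizer $G_F\subseteq C_G(g)$. We first construct a finite-dimensional bigraded representation $\cH_F$ of $G_F$ such that, for all $h\in G_F$,
\begin{equation}\label{e:HF}
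\Theta_F(x,w)=(-1)^{\dim C}\sum_{i,j}\tr(h;\cH_F^{i,j})x^iw^j.
\end{equation}
Let $\hat F$ be the $g$-invariant face of $K$ with $\hat F^g=F$. Let $\Lambda$ be the lattice of points of $L$ in its span, and let $\Lambda'=\Lambda^\perp\subseteq L^*$. Consider the space
\[
\cM=\bigoplus_{\mu\in\Lambda_\Q^g,\ \nu\in(\Lambda'_\Q)^g}\cO(\T_{-\nu})_\mu,
\]
graded by $(\mu,\nu)$. Let $m\in\Lambda$ act on $\cM$ as multiplication by $\chi^m$. Let $b\in\Lambda'$ act as pullback under translation by $\exp(z_b)\in\T_{\pi b}$, where $z_b$ is the unique solution in $(g-1)\Lambda'_\Q$ of $(g-1)z_b=b-\pi b$. These operators have degrees $(\pi m,0)$ and $(0,\pi b)$, and they commute because $\langle m,z_b\rangle=0$. By \eqref{e:relation}, $(g-1)\Lambda$ acts trivially. If $b=(g-1)a$ with $a\in\Lambda'$, then $z_b=a-\pi a$, and $b$ acts by $\e(-\langle\mu,\pi a\rangle)=1$. So $\cM$ is a $G_F$-equivariant graded module over $R=\C[\Lambda_g\oplus\Lambda'_g]$.

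Let $k$ be the order of $g$. Let $\tilde\Lambda$ be the subgroup of $\frac1k\Lambda/(g-1)\Lambda$ on which $\deg$ is integral, define $\tilde\Lambda'$ similarly, and set $\tilde R=\C[\tilde\Lambda\oplus\tilde\Lambda']$. Then $\Spec\tilde R\to\Spec R$ is an \'etale Galois cover, with finite group $B$ say, and $B\rtimes G_F$ acts on it. If $(\mu,\nu)$ is a degree of $\cM$, then $k\mu\in\Lambda^g$ and $k\nu\in(\Lambda')^g$, and $\deg\mu$ and $\deg\nu$ are integers. Hence $\tilde R$ has a homogeneous unit in every degree occurring in $\tilde R\otimes_R\cM$. This module is therefore induced from its part $U$ of degree zero, which is finite-dimensional. Decomposing $U$ according to the components $S\times S'$ of $\Spec\tilde R$, we get
\[
\cM=\Big(\bigoplus_{S,S'}U_{S,S'}\otimes\cO(S)\otimes\cO(S')\Big)^B.
\]
By Lemma~\ref{l:restriction}, the pullbacks of $f_{\hat F}$ to $S$ and of $f^*_{\hat F^*}$ to $S'$ are non-degenerate, with full-dimensional Newton cones $F$ and $F^*$. Define
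\[
\cH_F=\Big(\bigoplus_{S,S'}U_{S,S'}\otimes\cS(S,f_{\hat F})\otimes\cS(S',f^*_{\hat F^*})\Big)^B.
\]
In both displays, the trace of $h$ is the average of the traces of the elements $\beta h$, $\beta\in B$, on the direct sum. Only the $\beta h$-invariant components $S\times S'$ contribute. Applying \eqref{e:pure} to the automorphisms induced by $\beta h$ on $S$ and on $S'$, whose linear parts are given by $h$, yields \eqref{e:HF}.

Theorem~\ref{t:formula} now reads
\[
E_{g,h}(X)=w^s\sum_{hF=F}(-u)^{\dim F}\sum_{i,j}\tr\big(h;\det V_{F^*}\otimes\cH_F^{i,j}\big)x^iw^j.
\]
The sum over the faces in one $C_G(g)$-orbit is an induced character. A face $F$ contributes to $u^pv^q$ only if $p+q\equiv2s+\dim F\pmod2$, and $(-1)^{2s}=\det\rho(g)$. No negative exponents occur, by Definition~\ref{d:sector}. This proves the first statement. The second follows by comparing coefficients in Theorem~\ref{t:mirror}, because $\epsilon_C=(-1)^{\dim C}\det\rho_g(h)$ and $n-2p\equiv\dim C\pmod2$.
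\end{proof}

\section{Applications for quotients}\label{s:quotients}

In this section, we sum over all sectors. We assume that $\det(\rho)$ is trivial, and fix an invariant inner product on $L_\R$. A commuting pair $(g,h)$ is \define{odd} if $\sigma(g,h)=-1$. We view a commuting pair as an action of $\Z^2$, and write $\chi_1,\chi_2,\chi_3$ for the three characters of $\Z^2$ of order $2$.

\begin{lemma}\label{l:spin}
The multiplicities of $\chi_1,\chi_2,\chi_3$ in $L_\R$ are all odd if $(g,h)$ is odd, and all even otherwise. The sign $\sigma(g,h)$ is the commutator of lifts of $g$ and $h$ to $\Spin(L_\R)$.
\end{lemma}
\begin{proof}
The non-real characters occur in conjugate pairs, and the three multiplicities have the same parity because $\det(\rho)=1$. This proves the first claim. If the multiplicities are even, then $g$ and $h$ lie in a maximal torus of $SO(L_\R)$, and their lifts commute. If they are odd, then $L_\R$ is the sum of a representation of the even kind and $\chi_1\oplus\chi_2\oplus\chi_3$. On the latter summand, the lifts generate the quaternion group in $\Spin(3)$, and so they anticommute.
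\end{proof}

Thus $\sigma$ is the discrete torsion associated to the Stiefel-Whitney class $w_2(\rho)\in H^2(G,\{\pm1\})$. The corresponding E-function is
\[
E^\sigma_{\orb}(X,G)=\frac1{|G|}\sum_{gh=hg}\sigma(g,h)E_{g,h}(X).
\]
Since $\sigma(g,h)=\det\rho_g(h)$ when $\det\rho(g)=1$, Theorems~\ref{t:mirror} and \ref{t:effective} give the following.

\begin{corollary}\label{c:torsion}
The functions $E_{\orb}$ and $E_{\orb}^\sigma$ are polynomials of the form $\sum(-1)^{p+q}h^{p,q}u^pv^q$ with non-negative integers $h^{p,q}$, and
\[
E_{\orb}(X,G;u,v)=(-u)^nE^\sigma_{\orb}(X^*,G;u^{-1},v).
\]
\end{corollary}

\begin{corollary}\label{c:criterion}
We have $E_{\orb}(X,G;u,v)=(-u)^nE_{\orb}(X^*,G;u^{-1},v)$ if and only if the sum in Definition~\ref{d:sector} is empty for every odd pair.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:mirror}, the difference of the two sides is $\frac2{|G|}\sum E_{g,h}(X)$, summed over the odd pairs. For $W$ smooth and connected, $E_h(W;t,t)$ is a real polynomial with leading term $t^{2\dim W}$. Hence every term in Definition~\ref{d:sector} is positive for $u=v=t\gg0$, and there is no cancellation.
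\end{proof}

\begin{theorem}\label{t:iff}
Let $r=1$ and $G\subseteq SL(M)$. Then
\[
E_{\st}(X/G;u,v)=(-u)^{d-1}E_{\st}(X^*/G;u^{-1},v)
\]
if and only if $d\le3$ or $G$ contains no odd pair.
\end{theorem}

\begin{proof}
An element $g\ne1$ has $\dim T^g\le d-2$, so it acts non-trivially on the irreducible variety $X$. It preserves the volume form on the smooth locus, so it fixes no divisor pointwise. Hence $E_{\st}(X/G)=E_{\orb}(X,G)$, and similarly for $X^*$. By Corollary~\ref{c:criterion}, the identity holds if there is no odd pair. Suppose that $(g,h)$ is odd. By Lemma~\ref{l:spin}, $M_\R$ contains $\chi_1\oplus\chi_2\oplus\chi_3$, and so $d\ge3$.

If $d=3$, then $N^H=0$ and $\dim T^g=1$. The only $H$-invariant cone of $\Sigma$ is $0$, and $X\cap T^g$ is finite by Lemma~\ref{l:restriction}. At an $H$-fixed point of $X\cap T$, the differential of $f_1$ would be an invariant covector, and hence zero. This contradicts non-degeneracy, so the sum in Definition~\ref{d:sector} is empty.

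If $d\ge4$, then $M_\C$ contains $\chi_1\oplus\chi_2\oplus\chi_3\oplus\chi$ for some character $\chi$. The image of $\chi$ is finite cyclic, so after a change of basis of $\Z^2$ we may assume that $\chi(g)=1$. The pair remains odd. One of the $\chi_i$ is also trivial on $g$, so the identity component $T_0^\circ$ of $T^g$ has dimension at least $2$. By Lemma~\ref{l:restriction}, $W=X\cap T_0^\circ$ is a non-degenerate hypersurface in $T_0^\circ$ with full-dimensional Newton polytope. The Gysin isomorphism in top degree shows that $W$ is non-empty and connected. It is $h$-invariant, so it occurs in Definition~\ref{d:sector}, and the identity fails.
\end{proof}

\begin{example}[The quintic]\label{e:quintic}
Let $G\subseteq A_5$ act on the Fermat quintic $X\subseteq\P^4$. Then $L_\R$ is the permutation representation $\R^5$, and a pair is odd exactly when it generates a Klein four-group. We list the sectors of $X$.

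For $g=1$, the representation $H^{1,1}$ is trivial, and the character of $H^{2,1}$ takes the values $101,5,5,1$ on elements of order $1,2,3,5$ \cite[Section~1]{S1}. Its invariants under $V_4$, $A_4$ and $A_5$ have dimensions $29$, $13$ and $5$. A $5$-cycle acts freely. A $3$-cycle generates its centralizer, and fixes a plane quintic and two points of ages $1$ and $2$. So each class of $3$-cycles contributes $(2,6)$ to $(h^{1,1},h^{2,1})$.

The element $g=(12)(34)$ fixes a line and the plane quintic $2a^5+2b^5+c^5=0$. Its centralizer exchanges $a$ and $b$, with six fixed points on this curve, so the quotient curve has genus $2$. The character $\theta=\det(\rho_g)$ is non-trivial, and Theorem~\ref{t:effective} gives
\[
H_g^{1,1}(X)=2,\quad H_g^{2,1}(X)=2+4\theta,\quad H_g^{1,1}(X^*)=4+2\theta,\quad H_g^{2,1}(X^*)=2\theta.
\]
Taking invariants yields the table in the introduction. The Euler number $-16$ for $X/A_5$ agrees with the computation in \cite{BD}. The diamonds for $A_5$ displayed in the introduction of the arXiv version of \cite{S2} agree with ours in $h^{1,1}$, but not in $h^{2,1}$.
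\end{example}

\section{Applications for invertible polynomials}\label{s:LG}

In this section, we apply Proposition~\ref{p:omega} to Landau-Ginzburg orbifolds. We no longer use the setup of Section~\ref{s:setup}.

Let $i\mapsto i^+$ be a partially defined injection of $\{1,\dots,n\}$ into itself, and consider the sum of chains and loops
\[
f=\sum_iz_i^{a_i}z_{i^+}=\sum_i\chi^{m_i},
\]
where the factor $z_{i^+}$ is omitted if $i^+$ is undefined. The transpose $f^*$ is obtained by inverting the injection. We assume that $f$ and $f^*$ are \define{invertible}: the exponents are linearly independent, the weights of the variables are positive, and the origin is an isolated critical point. Let $G$ be a group of permutations preserving the injection and the $a_i$. These are the permutation symmetries considered in \cite{EG1,EG2}. Let $A$ be a $G$-invariant group of diagonal symmetries of $f$.

Let $L\subseteq\Z^n$ be the lattice of $A$-invariant Laurent monomials. Then $L^*$ contains the standard basis $e_1,\dots,e_n$ of cocharacters, and $A=L^*/\sum\Z e_j$. The dual group is $A^*=L/\sum\Z m_i$. Thus passing to $(f^*,A^*)$ exchanges $(L,m_i)$ with $(L^*,e_j)$. Define $\deg$ on $L_\Q$ by $\deg m_i=1$.

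For commuting $\tilde g,\tilde h\in A\rtimes G$, set
\[
\Phi(\tilde g,\tilde h)=w^{\age(\tilde g)-\frac12\codim(\C^n)^{\tilde g}}\prod x^{-1/2}\,\frac{x-\lambda x^q}{1-\lambda x^q}.
\]
The product runs over a system of homogeneous linear co-ordinates on $(\C^n)^{\tilde g}$ which are eigenvectors for $\tilde h$, where $q$ is the weight and $\lambda$ is the eigenvalue. By the Koszul resolution, this product is the signed, normalized graded trace of $\tilde h$ on the top forms on $(\C^n)^{\tilde g}$ modulo $df$ (cf.\ \cite[Section~2]{EGT}). For commuting $g,h\in G$, let
\[
E_{g,h}(f,A;u,v)=\frac1{|A|}\sum\Phi(\tilde g,\tilde h),
\]
summed over all commuting $\tilde g\in Ag$ and $\tilde h\in Ah$. The average of $E_{g,h}$ over $h\in C_G(g)$ is the E-function $E^{[g]}(f,A\rtimes G)$ of level $[g]$ defined in \cite{EG2}.

\begin{theorem}\label{t:LG}
We have $E_{g,h}(f,A;u,v)=(-1)^n\sigma(g,h)E_{g,h}(f^*,A^*;u^{-1},v)$. In particular, if $G$ satisfies the parity condition, then for every $g\in G$,
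\[
E^{[g]}(f,A\rtimes G)(u,v)=(-1)^nE^{[g]}(f^*,A^*\rtimes G)(u^{-1},v).
\]
\end{theorem}

We need a lemma, which restates the description of Milnor algebras used by Kreuzer \cite{Kr} and by Ebeling, Gusein-Zade and Takahashi \cite{EGT}, who proved the theorem for trivial $G$. A set $I$ of indices is \define{closed} if $I^+\subseteq I$. Let $\BOX(I)$ be the set of sums $\mu=\sum_{i\in I}\beta_im_i$ with $0\le\beta_i<1$, and let $|\mu|$ be the number of non-zero $\beta_i$.

\begin{lemma}\label{l:box}
Let $m_1,\dots,m_p\in\Z^p$ be the linearly independent exponents of a single chain or loop, where a loop may have length $1$. Let $\zeta$ be a homomorphism from $\Z^p$ to the multiplicative group of a field, with values $\zeta_i\ne1$ on the standard basis, such that $\zeta(m_i)=y$ for all $i$. Then
\[
\prod_i\frac{y-\zeta_i}{1-\zeta_i}=\sum_{I\text{ closed}}(-1)^{|I|}\sum_{\mu\in\BOX(I)\cap\Z^p}\zeta(\mu)\,y^{(p-|\mu|)/2}.
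\]
\end{lemma}

\begin{proof}
Take $i^+=i+1$. The co-ordinates of $\mu$ are $\mu_i=a_i\beta_i+\beta_{i-1}$. So for a lattice point of the box, the support $\{i\mid\beta_i\ne0\}$ is closed.

For a loop, $y-\zeta_{i+1}=\zeta_{i+1}(\zeta_i^{a_i}-1)$. Hence the left hand side is $(-1)^p\sum\zeta(\mu)$, summed over the range $1\le\mu_i\le a_i$. The box has $\prod a_i-(-1)^p$ lattice points, and the non-zero ones have full support and lie in this range. If $p$ is odd, they exhaust it. If $p$ is even, the remaining points are $m_1+m_3+\cdots$ and $m_2+m_4+\cdots$, which contribute $2y^{p/2}$. In both cases, this matches the contribution $(1+(-1)^p)y^{p/2}$ of $\mu=0$ to the right hand side.

For a chain, let $B_j$ be the sum of $\zeta(\mu)$ over the lattice points of the box with support $\{j,\dots,p\}$, with $B_{p+1}=1$. These points are given by $\mu_i=0$ for $i<j$, $1\le\mu_j<a_j$, and $1\le\mu_i\le a_i$ for $i>j$. The right hand side is $(-1)^p\sum_{j\text{ odd}}y^{(j-1)/2}B_j$. Let $\Pi_j=\prod_{i\ge j}(y-\zeta_i)/(1-\zeta_i)$. The cases $p=0,1$ are immediate. For $p\ge2$, summing geometric series gives
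\[
(-1)^pB_1=\frac{(y-1)(y-\zeta_1\zeta_2)}{(1-\zeta_1)(1-\zeta_2)}\,\Pi_3=\Pi_1-y\Pi_3,
\]
and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LG}]
Each $H$-orbit $o\subseteq\{1,\dots,n\}$ consists of $l_o$ cycles of $g$, of a common length $k_o$. The injection induces an injection $o\mapsto o^+$, whose chains and loops have constant $k_o$ and $l_o$. Let $e_j^*$ be the basis dual to $e_j$, and put
\[
e_o=\frac1{k_o}\sum_{j\in o}e_j,\qquad e_o^*=\frac1{k_o}\sum_{j\in o}e_j^*,\qquad m_o=\frac1{k_o}\sum_{i\in o}m_i=a_oe_o^*+e^*_{o^+}.
\]
For a set $I$ of orbits, define $\BOX(I)$ using the $m_o$, and $\BOX^*(I)$ using the $e_o$. For a point of either box with coefficients $\beta_o$, let $\|\cdot\|$ denote $\sum_{\beta_o\ne0}l_o(\beta_o-\frac12)$. We claim that
\begin{equation}\label{e:LG}
E_{g,h}(f,A)=\sum_{I\text{ closed}}(-1)^{|I|}\sum_{\mu\in\BOX(I)}\ \sum_{\nu\in\BOX^*(I^c)}\omega(\mu,-\nu)\,x^{\|\mu\|}w^{\|\nu\|}.
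\end{equation}
The set $I$ is closed for $f$ if and only if its complement $I^c$ is closed for $f^*$, and $(-1)^{|I|+|I^c|}=(-1)^n\sigma(g,h)$. So the theorem follows from \eqref{e:LG} and Proposition~\ref{p:omega}.

Let $\tilde g\in Ag$ and $\tilde h\in Ah$ commute. Then $\tilde g^{k_o}$ acts on $\C^o$ by a scalar $\e(\alpha_o)$, with $0\le\alpha_o<1$. Call $\nu=\sum\alpha_oe_o$ the \emph{type} of the pair. The exponent of $w$ in $\Phi(\tilde g,\tilde h)$ is $\|\nu\|$. The set $J=\{o\mid\alpha_o=0\}$ is closed, since $a_o\alpha_o+\alpha_{o^+}\in\Z$.

For fixed $\nu$, the inverse image of $\T_{-\nu}$ under $(\C^*)^n\to\T=(\C^*)^n/A$ is the disjoint union of the sets
\[
S_{\tilde g}=\{p\in(\C^*)^n\mid\tilde gp=\exp(\nu)p\},\qquad\tilde g\in Ag.
\]
Such a set is non-empty and invariant under $\tilde h\in Ah$ exactly when $(\tilde g,\tilde h)$ is a commuting pair of type $\nu$. It is then a torsor under the connected group $((\C^*)^n)^g$. Computing the trace on $A$-invariants by averaging, we get
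\begin{equation}\label{e:average}
\omega(\mu,-\nu)=\frac1{|A|}\sum_{(\tilde g,\tilde h)\text{ of type }\nu}\tr\big(\tilde h;\cO(S_{\tilde g})_\mu\big).
\end{equation}
Both sides vanish unless $\mu\in\bigoplus\Z e_o^*$.

Fix a pair of type $\nu$. The function $\zeta(\mu)=\tr(\tilde h;\cO(S_{\tilde g})_\mu)x^{\deg\mu}$ is multiplicative on $\bigoplus\Z e_o^*$. Let $o\in J$. The variables in $o$ satisfy the same linear relations on $S_{\tilde g}$ as on $(\C^n)^{\tilde g}$, leaving one co-ordinate for each cycle. These $l_o$ co-ordinates are permuted cyclically by $\tilde h$, up to scalars, and their product has weight $e_o^*$. The variables in the other orbits vanish on $(\C^n)^{\tilde g}$. Hence
\[
\Phi(\tilde g,\tilde h)=w^{\|\nu\|}\prod_{o\in J}x^{-l_o/2}\,\frac{x^{l_o}-\zeta(e_o^*)}{1-\zeta(e_o^*)}.
\]
For $i\in o\in J$ we have $\langle m_i,\nu\rangle=0$, so by \eqref{e:relation} the monomials $\chi^{m_i}$ in one cycle agree on $S_{\tilde g}$. The product of one such monomial from each cycle in $o$ is therefore fixed by $\tilde h$, and it has weight $m_o$. Thus $\zeta(m_o)=x^{l_o}$. We may now apply Lemma~\ref{l:box}, with $y=x^{l_o}$, to each chain and loop of $J$. This gives
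\[
\Phi(\tilde g,\tilde h)=w^{\|\nu\|}\sum_{I\subseteq J\text{ closed}}(-1)^{|I|}\sum_{\mu\in\BOX(I)}\tr\big(\tilde h;\cO(S_{\tilde g})_\mu\big)x^{\|\mu\|}.
\]
The condition $I\subseteq J$ says that $\nu\in\BOX^*(I^c)$. Summing over all pairs and using \eqref{e:average} proves \eqref{e:LG}.
\end{proof}

\end{document}
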